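\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{\bf Optimized perturbation theory for Coulomb bound states:
convergence and critical coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the optimized $\delta$ expansion with a trial Coulomb charge for the
potential $-2\alpha/r+gr^p$, $p>0$, whose ordinary perturbation series
diverges factorially. Below a critical coupling we prove that the standard
optimization conditions have real roots in all high orders and that the
smallest admissible roots give sequences converging to the exact energy. For
$p\ge1$ the critical coupling is finite. An explicit modification of the
expansion converges at every coupling, both for the energy and for the wave
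function at the origin, which governs the annihilation width.\\[0.5cm]
PACS number(s): 11.10.Jj, 11.10.St, 03.65.Ge
\end{abstract}

\section{Introduction}

The disagreement between the measured and calculated orthopositronium widths
has been removed by new experiments and by the second order calculation
\cite{ps}. One of the proposals it prompted is of independent interest. Penin
and Pivovarov \cite{PP} suggested expanding around a Coulomb problem with a
trial charge $\alpha'$ that is adjusted in each order. They tested the idea on
a perturbed spherical well, where they gave a formal argument for convergence
and first order numerical results. We ask whether the procedure really
converges for a Coulomb bound state with a divergent perturbation series.

In the optimized $\delta$ expansion one writes
\begin{equation}
H_\delta=H_0(\alpha')+\delta\,(H-H_0(\alpha')),
\label{hd}
\end{equation}
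expands the energy as $\sum E^{(m)}\delta^m$ and forms
$E_n=E^{(0)}+\ldots+E^{(n)}$. The parameter $\alpha'$ is fixed by the principle
of minimal sensitivity (PMS) or of fastest apparent convergence (FAC)
\cite{St},
\begin{equation}
\partial E_n/\partial\alpha'=0\qquad\mbox{or}\qquad E^{(n+1)}=0 .
\label{opt}
\end{equation}
The rigorous theory has been developed mainly for the anharmonic oscillator
\cite{DJ,GKS}. The work closest to ours is that of Guida, Konishi and Suzuki
\cite{GKS}. They proved convergence for the quartic oscillator, uniformly in
the coupling, when the trial frequency grows suitably with the order. They also
discuss optimization, but leave aside the existence and choice of real roots of
eq.~(\ref{opt}). Bellet, Garcia and Neveu \cite{BGN} found numerically that
these roots form families with slightly wrong limits, and that the smallest
root is the best. The general theorems of ref.~\cite{GKS} concern order
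dependent mappings \cite{SZ} with exponent at most two. For a Coulomb potential
perturbed by $gr^p$ the trial charge gives the exponent $p+2$, so they do not
apply. The large orders of this problem were studied in ref.~\cite{Vr}, and a
trial charge was tried numerically for the Stark effect \cite{HOS}, but we know
of no convergence proof.

We treat every level of the potential $-2\alpha/r+gr^p$ for every $p>0$. In
units where $g=1$, so that small $\alpha$ means strong coupling, the results
are as follows.

\noindent
1. There is a finite $\alpha_c$ such that for $\alpha>\alpha_c$ both
equations~(\ref{opt}) have real roots in all high orders, and the smallest root
above a fixed bound gives $E_n\to E$. Infinitely many other families of roots
have wrong limits. Minimizing the sensitivity over a suitable interval gives
the error $O(\exp(-cn^{2/(p+2)}))$.

\noindent
2. The condition $\alpha>\alpha_c$ cannot be lowered, and $\alpha_c>0$ for
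$p\ge1$. Thus, unlike the quartic oscillator, the Coulomb problem has a
critical coupling.

\noindent
3. An explicit change in the dependence of the charge on $\delta$ gives
convergence for all $\alpha\ge0$ at almost the same rate. This also holds for
$|\psi(0)|^2$.

\section{The toy model}

First we settle the model of ref.~\cite{PP}. With $2m=\hbar=1$, its potential
is $-\pi^2/4+v(r)$ for $r<1$ and zero for $r>1$, where $v=-\alpha+\alpha^2r$.
The trial Hamiltonian has $v=-\alpha'$. Put $E=-\kappa^2$,
$\varphi=\sin(\pi r/2)$ and write the radial function as
$u=\varphi\exp\int y\,dr$. The Schr\"odinger equation and the matching
condition $\kappa=-y(1)$ become
\begin{equation}
y=\cK\left[v+y(1)^2-y^2\right],\qquad
\cK f(r)=\frac1{\varphi^2(r)}\int_0^r\varphi^2f\,dr' .
\label{ric}
\end{equation}
The function $\varphi^2/2-\int_0^r\varphi^2$ vanishes at $r=0$ and $r=1$, and
it first increases and then decreases. Hence $\|\cK\|\le1/2$ in the supremum
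norm. If $\|\cK v\|\le b-b^2$ with $b<1/2$, the right side of eq.~(\ref{ric})
is a contraction of the ball $\|y\|\le b$. So $E$ is analytic in $v$, with
$|E|<1/4$, whenever $\|\cK v\|<1/4$. For real $v$, eq.~(\ref{ric}) at $r=1$
gives $\kappa+\kappa^2/2\ge-\cK v(1)$. Thus if $\cK v(1)<0$ then $\kappa>0$,
and the nodeless function $u$ is the ground state.

Now take $0<\alpha<1/\bar r$ and $\alpha'=\alpha-\bar r\alpha^2$, where
$\bar r=2\int_0^1r\varphi^2dr=1/2+2/\pi^2$. These are the first two terms of the
optimized value in ref.~\cite{PP}, and the range contains all couplings studied
there. For $H_\delta$ we have $v=-\alpha'+\delta\alpha^2(r-\bar r)$ and
$\cK v(1)=-\alpha'/2<0$. Since $\varphi(xr)\le\varphi(x)\varphi(r)$ for
$x,r\in[0,1]$, we get $0\le\cK[\bar r-r]\le\bar r\,r(1-r)/2\le\bar r/8$ for
$r\le\bar r$. For $r\ge\bar r$ this function decreases to zero. So the energy
is analytic for $|\delta|<\varrho_\alpha$, and Cauchy's inequality gives
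\begin{equation}
|E_n-E|\le\frac{\varrho_\alpha^{-n}}{4(\varrho_\alpha-1)},\qquad
\varrho_\alpha=\frac{2-4\alpha'}{\bar r\alpha^2}\ge4-\frac2{\bar r}>\frac87 .
\label{toy}
\end{equation}
The expansion therefore converges geometrically. At small $\alpha$ the error is
$O(\alpha^{2n+2})$, where the power counting of ref.~\cite{PP} gives
$O(\alpha^{n+3})$.

On the other hand $\|\cK[-\alpha+\alpha^2r]\|<1/4$ for all complex
$|\alpha|\le1/3$. So the ordinary series in $\alpha$ converges there. This
corrects the statement of ref.~\cite{PP} that it diverges factorially, and
agrees with the general theory of thresholds \cite{KS}. The well thus gives no
test of resummation, and we turn to the Coulomb problem itself.

\section{The Coulomb model}

Let $\cE(a,g)$ be the level of
\begin{equation}
H(a,g)=-\Delta-\frac{2a}r+gr^p
\label{H}
\end{equation}
with orbital momentum $l$ and $\nu-l-1$ radial nodes. Put $q=1/(p+2)$, so that
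$pq=1-2q$, and define $E(w)=\cE(w,1)$, $e(\lambda)=\cE(1,\lambda)$. By scaling,
\begin{equation}
\cE(a,g)=g^{2q}E(ag^{-q})=a^2e(g/a^{p+2}).
\label{scal}
\end{equation}
The ordinary asymptotic series is $e(\lambda)\sim\sum e_j\lambda^j$, with
$e_0=-1/\nu^2$ and $e_1=\langle r^p\rangle>0$. The level shift is denoted by
\[
\Phi(w)=E(w)+w^2/\nu^2 .
\]
At fixed $l$ the operators $H(w,1)$ form an entire family with compact
resolvent, and their eigenvalues are simple for real $w$. So $E(w)$ is analytic
near the whole real axis \cite{Kato}. Below, $c$ and $C$ are positive constants
that may change from line to line. They never depend on $w$, $n$ or $\alpha'$.

Analyticity in sectors $|\arg w|\le\pi/2-\epsilon$ would not be enough for our
purpose. We show that {\it for every $x_0>0$ there is a $W>x_0$ such that
$E(w)$ continues analytically to $D=\{\re w>x_0,\ |w|>W\}$, and}
\begin{equation}
|\Phi(w)|\le C|w|^{-p},\qquad w\in D .
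\label{half}
\end{equation}
In terms of $s=wr$, $E=-w^2k^2$ and $\lambda=w^{-p-2}$ the radial equation is
\begin{equation}
u''=(k^2+P)u,\qquad P=\frac{l(l+1)}{s^2}-\frac2s+\lambda s^p ,
\label{rad}
\end{equation}
where primes denote $d/ds$. We take $|k-1/\nu|\le b$ with a small fixed
$b\le1/(2\nu)$, so that $|\arg k|\le\pi/6$.

We start with a reference solution $f$ in the triangle $\re s\ge s_0$,
$|\im s|\le X-\re s$, where $X=(\epsilon_0/|\lambda|)^{1/p}$. Put $f'/f=-k+y$
and $f(s_0)=e^{-ks_0}$. Then $f$ solves eq.~(\ref{rad}) if
\begin{equation}
y(s)=\int_s^Xe^{-2k(t-s)}\left(y^2(t)-P(t)\right)dt .
\label{y}
\end{equation}
On the straight path $|\arg(t-s)|\le\pi/4$, so the kernel is bounded by
$e^{-c|t-s|}$. The weight $\omega(s)=|s|^{-1}+|\lambda||s|^p$ obeys
\[
|P|\le C\omega,\qquad \omega\le s_0^{-1}+\epsilon_0,\qquad
\omega(t)\le(1+|t-s|)^{p+1}\omega(s).
\]
Fix $s_0$ large and $\epsilon_0$ small. Then eq.~(\ref{y}) is a contraction on a
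ball in the norm $\sup|y|/\omega$. Its solution is analytic in $s$ and $k$, and
$|y|\le C\omega$.

For $\lambda=0$, $X=\infty$ the same construction gives a function $y_0$, for
which $f$ is the decaying Whittaker function. On $[s_0,X]$ we have
$(y-y_0)'=(2k-y-y_0)(y-y_0)+\lambda s^p$ with $\re(2k-y-y_0)\ge c$. Integration
from $X$ gives $y(s_0)-y_0(s_0)=O(\lambda)$. Let $\chi\sim s^{l+1}$ be the
regular solution of eq.~(\ref{rad}), which is entire in $k$ and $\lambda$. Then
\begin{equation}
\tilde F(k,\lambda)\equiv\chi'(s_0)+(k-y(s_0))\chi(s_0)=F_0(k)+O(\lambda).
\label{Ft}
\end{equation}
Up to a nonvanishing factor $F_0$ is the Coulomb Wronskian
$1/\Gamma(l+1-1/k)$. For small $b$ its only zero in our disc is the simple zero
$k=1/\nu$.

Next we compare $f$ with the solution $u$ that decays along the ray $s=wr$,
$r\to+\infty$. Restrict $k$ to the disc
\begin{equation}
|k-1/\nu|\le b\re w/|w| ,
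\label{disc}
\end{equation}
so that $\kappa=wk$ has $\re\kappa\ge\re w/(2\nu)$. With a small fixed
$\epsilon$ define
\[
R=(\epsilon|w|\re w)^{1/p},\qquad T=R\re\kappa\ge c|w|^{1/p}.
\]
Divide the quadratic form of $H(w,1)+\kappa^2$ on $r\ge R$ by $\kappa$. Its
real part is
\begin{equation}
\int_R^\infty\!\left[\frac{\re\kappa}{|\kappa|^2}
\left(\Big|\frac{du}{dr}\Big|^2+\Big(\frac{l(l+1)}{r^2}+r^p\Big)|u|^2\right)
+\Big(\re\kappa-\re\frac2{kr}\Big)|u|^2\right]dr .
\label{form}
\end{equation}
For large $|w|$ this is coercive and is at least
$c\int_R^\infty(|u|^2+|u'|^2)dr$. By the Lax--Milgram theorem there is, up to a
factor, exactly one solution $u$ for which it is finite. This solution can be
chosen locally analytic in $(w,k)$. Integration by parts shows that for it
expression~(\ref{form}) equals $-\re(\bar uu'/k)$ at $r=R$. Hence there is a
point $r_1\in[2R,3R]$ with
\begin{equation}
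(|u|+|u'|)(wr_1)\le C\,(|u|+|u'|)(wR).
\label{nogrow}
\end{equation}

For small $\epsilon$ and large $|w|$ the segments from $s_0$ to $wr$,
$R\le r\le3R$, lie in the triangle and have length less than $e^{T/20}$. Since
$R^{p+1}/|w|\le2\nu\epsilon T$, on these segments
\[
|\ln(fe^{ks})|\le C\int\omega\,|ds|
\le C\left(\ln|w|+R^{p+1}/|w|\right)\le T/20 .
\]
Write $u=f\,(A_0+A_1\int_{s_0}^sf^{-2}ds)$, where $A_1=fu'-f'u$ is constant. On
the segment from $s_0$ to $wR$ we have $\re(ks)\le T$. Therefore
\begin{gather*}
(|u|+|u'|)(wR)\le C\left(|A_0|e^{-19T/20}+|A_1|e^{6T/5}\right),\\
(|f|+|f'|)(wr_1)\le Ce^{-39T/20}.
\end{gather*}
Evaluating $A_1$ at $wr_1$ and using eq.~(\ref{nogrow}) we find
\[
|A_1|\le C\left(|A_0|e^{-29T/10}+|A_1|e^{-3T/4}\right).
\]
So $A_0\ne0$ and $|A_1/A_0|\le e^{-2T}$ for large $|w|$. With
$M=u'(s_0)/u(s_0)$, the exact eigenvalue condition is $F=0$, where
\begin{equation}
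F(w,k)\equiv\chi'(s_0)-M\chi(s_0)=\tilde F(k,\lambda)+O(e^{-2T})
=F_0(k)+O(\lambda).
\label{F}
\end{equation}
The function $F$ does not depend on $X$ or $R$ and is analytic in $(w,k)$. On
the boundary of the disc~(\ref{disc}) we have $|F_0|\ge c/|w|\gg|\lambda|$. By
Rouch\'e's theorem $F$ has exactly one zero $k(w)$ in the disc. This zero is
analytic in $w$, and $k(w)=1/\nu+O(\lambda)$. For real $w$ the min--max
principle gives $0\le e(\lambda)+1/\nu^2\le C\lambda$, so the zero describes
our level. This proves eq.~(\ref{half}).

We also need the discontinuity on the negative axis,
\[
\sigma(x)=\frac{e(xe^{i\pi})-e(xe^{-i\pi})}{2i},
\]
which involves the points $w_\pm=x^{-q}e^{\mp i\pi q}$. We show that {\it for
small $x>0$ the real function $\sigma$ has no zeros, and as $x\to+0$}
\begin{equation}
\ln|\sigma(x)|\sim-Ax^{-1/p},\qquad
\frac x\sigma\frac{d\sigma}{dx}\sim\frac Ap\,x^{-1/p},\qquad 0<A<\infty .
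\label{sig}
\end{equation}
For $x>0$ the two points have the same function $\tilde F(k,-x)$, and both have
$T\ge cx^{-1/p}$. The derivative of $\tilde F$ near $k=1/\nu$ is close to the
nonzero derivative of $F_0$. So eq.~(\ref{F}) gives
\begin{equation}
|k(w_+)-k(w_-)|+|\sigma(x)|\le C\exp(-cx^{-1/p}).
\label{up}
\end{equation}

Now let $x$ be complex, with both points $w_\pm$ in $D$. If $\sigma(x)=0$, the
same regular solution decays on both rays $s=w_\pm r$. In the variable $t=x^qs$
these are the rays $\arg t=\mp\pi q$, and the equation reads
$d^2\chi/dt^2=-(t^p+O(1))\chi$. In the closed sector between the rays it has
the Liouville--Green basis $\exp[\pm2iq\,t^{1/(2q)}(1+o(1))]$ \cite{Olver}.
Each of these two solutions decays on one ray and grows on the other, so no
nonzero combination decays on both. Hence $\sigma(x)\ne0$.

Put $\zeta=x^{-1/p}=z+z^\gamma$ with $2q<\gamma<1$. For $\re z>z_0$ we have
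$\re\zeta\ge c|z|^\gamma$, and
\[
\re w_\pm\ge|\zeta|^{pq}\sin\left[pq\left(\frac\pi2-|\arg\zeta|\right)\right]
\ge c|z|^{\gamma-2q}.
\]
So for large $z_0$ the function $\sigma$ is analytic in this half-plane, with
$0<|\sigma|<1$. Then $h=-\ln(\pm\sigma)$, chosen real on the real axis, has
positive real part. By the Herglotz representation \cite{Don}, $h/z$ and
$dh/dz$ have a common finite limit $A$ as $z\to+\infty$. Eq.~(\ref{up}) shows
that $A>0$, and eq.~(\ref{sig}) follows.

Cauchy's formula in a small disc $|\lambda|\le x_1$ cut along the negative axis
now gives
\begin{equation}
|e_j|=\frac1\pi\int_0^{x_1}\frac{|\sigma(x)|}{x^{j+1}}dx+O(x_1^{-j})
=\Gamma(pj)A^{-pj}e^{o(j)} .
\label{large}
\end{equation}
Thus the ordinary series diverges for every nonzero coupling.

We define $\alpha_c$ as the least nonnegative number such that $E(w)$ continues
analytically to the half-plane $\re w>\alpha_c$. It is finite, because $D$
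contains the half-plane $\re w>W$.

\section{Optimized expansion}

We set $g=1$, $H=H(\alpha,1)$, $H_0=H(\alpha',0)$ and
$\Lambda=\alpha'-\alpha$. Then $H_\delta=H(a,\delta)$ with
\begin{equation}
a=\alpha+z,\qquad z=\Lambda(1-\delta).
\label{lin}
\end{equation}
Its eigenvalue is $-a^2/\nu^2+G(\delta)$, where
\[
G(\delta)=\delta^{2q}\Phi(a\delta^{-q})
\sim\sum_{j\ge1}e_j\delta^ja^{-\beta_j},\qquad\beta_j=(p+2)j-2 .
\]
The Coulomb term is a quadratic polynomial in $\delta$. So for $n\ge2$
\begin{equation}
E_n=-\frac{\alpha^2}{\nu^2}+\sum_{m=1}^nG_m,\qquad
G_m=\sum_{j=1}^m\frac{e_j}{\alpha'^{\beta_j}}
\frac{\Gamma(\beta_j+m-j)}{\Gamma(\beta_j)(m-j)!}
\left(\frac\Lambda{\alpha'}\right)^{m-j},
\label{Gm}
\end{equation}
and $E^{(n+1)}=G_{n+1}$. Since
$\partial G/\partial\alpha'=(1-\delta)\partial_aG$, the derivative
$\partial E_n/\partial\alpha'$ is the coefficient of $\delta^n$ in
$\partial_aG$.

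We show that {\it for $\alpha>\alpha_c$ there are constants
$\Lambda_0\le B$ such that for all $n\ge2$ and $\Lambda\ge\Lambda_0$}
\begin{equation}
|E_n-E(\alpha)|\le
\min\left(\Big|\frac{\partial E_n}{\partial\alpha'}\Big|,\ |E^{(n+1)}|\right)
+Ce^{-cn/\Lambda},
\label{post}
\end{equation}
{\it and for $\Lambda\ge Bn^{pq}$}
\begin{equation}
|E_n-E(\alpha)|+\Big|\frac{\partial E_n}{\partial\alpha'}\Big|+|E^{(n+1)}|
\le Ce^{-cn/\Lambda}.
\label{prior}
\end{equation}
The first inequality says that the quantities which PMS and FAC set to zero
control the true error. As in refs.~\cite{SZ,GKS}, we split a Cauchy integral
into the contribution of the cut and the rest.

Fix $0<d<\alpha-\alpha_c$ and let $\Lambda\ge d$, so that
$\varrho=1+d/\Lambda\le2$. Consider the cut disc
$\delta=|\delta|e^{i\theta}$, $|\delta|\le\varrho$, $|\theta|\le\pi$. Since
$\cos(1-q)\theta\le\cos q\theta$,
\begin{equation}
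\re(ze^{-iq\theta})=\Lambda\left(\cos q\theta-|\delta|\cos(1-q)\theta\right)
\ge\Lambda(1-|\delta|)\cos q\theta .
\label{geom}
\end{equation}
So $w=a\delta^{-q}$ has $\re w\ge\frac12(\alpha-d)\cos\pi q$. We take $x_0$
equal to half of this number. If $|z|$ exceeds a large constant, $w$ lies in
$D$ at a distance at least $x_0$ from its boundary. Otherwise
$w=\alpha+z+O(1/\Lambda)$ with $\re z\ge-d$, so for large $\Lambda$ the point
$w$ lies in a fixed compact subset of $\re w>\alpha_c$. The two continuations
of $E$ agree, because the intersection of their domains is connected. Thus $G$
and $\partial_aG$ are analytic and uniformly bounded in the cut disc, and
$|G|\le C(1+|z|)^{-p}$ by eq.~(\ref{half}).

On the upper edge of the cut, $\delta=te^{i\pi}$, the charge
$a=\alpha+\Lambda(1+t)$ is real and
\[
\im G=S(t)\equiv a^2\sigma(x),\qquad x=t/a^{p+2}.
\]
Cauchy's formula reads
\begin{equation}
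G(\delta)=\frac1{2\pi i}\int_{|\tau|=\varrho}\frac{G(\tau)\,d\tau}{\tau-\delta}
-\frac1\pi\int_0^\varrho\frac{S(t)\,dt}{t+\delta},
\label{cauchy}
\end{equation}
and similarly for $\partial_aG$. By eq.~(\ref{sig}), $S$ and $\partial_aS$
vanish faster than any power at $t=0$. So the coefficients of the asymptotic
series in $\delta$ are found by expanding under the integrals, and we obtain
\begin{align}
E(\alpha)-E_n&=\frac{(-1)^n}\pi\int_0^\varrho\frac{S\,dt}{t^{n+1}(1+t)}
+O(\varrho^{-n}),\label{r1}\\
E^{(n+1)}&=\frac{(-1)^n}\pi\int_0^\varrho\frac{S\,dt}{t^{n+2}}
+O(\varrho^{-n}),\label{r2}\\
\frac{\partial E_n}{\partial\alpha'}&=\frac{(-1)^{n+1}}\pi
\int_0^\varrho\frac{\partial_aS\,dt}{t^{n+1}}+O(\varrho^{-n}).\label{r3}
\end{align}
The terms $O(\varrho^{-n})$ come from the circle and are uniform in $n$ and
$\Lambda$. In eq.~(\ref{r1}) the integrand on the circle contains the factor
$1/|\tau-1|=\Lambda/|z|$. It does no harm, since $|z|\ge c(1+\Lambda|\theta|)$
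there and $\int\Lambda(1+\Lambda|\theta|)^{-1-p}d\theta\le C$. Note also that
$\varrho^{-n}\le e^{-dn/(2\Lambda)}$.

For large $\Lambda_0$ the variable $x$ is small along the whole cut. By
eq.~(\ref{sig}), $S$ then has a fixed sign and
\[
-\frac{\partial_aS}S=\frac1a\left((p+2)\frac x\sigma\frac{d\sigma}{dx}-2\right)
\ge ca^{2/p}\ge1 .
\]
So the integral in eq.~(\ref{r1}) is no larger in modulus than either of the
integrals in eqs.~(\ref{r2}) and (\ref{r3}). This proves eq.~(\ref{post}).

Eq.~(\ref{sig}) also gives
$|S|+|\partial_aS|\le C\Lambda^2\exp(-\frac12A\Lambda^{1/(pq)}t^{-1/p})$. Hence
each of the three integrals is at most
\begin{equation}
C\Lambda^2\,\Gamma(pm)\left(\tfrac12A\Lambda^{1/(pq)}\right)^{-pm},
\qquad m=n\ \mbox{or}\ n+1 .
\label{cut}
\end{equation}
This expression decreases with $\Lambda$. At $\Lambda=Bn^{pq}$ with large $B$,
Stirling's formula bounds it by $C2^{-n}\le C\varrho^{-n}$. This proves
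eq.~(\ref{prior}).

As a first consequence, choose $\Lambda$ in the interval $[\Lambda_0,Bn^{pq}]$
so as to minimize $|\partial E_n/\partial\alpha'|$ or $|E^{(n+1)}|$. The minimum
does not exceed the value at the right end. So eqs.~(\ref{post}) and
(\ref{prior}) give
\begin{equation}
|E_n-E(\alpha)|\le C\exp\left(-cn^{2/(p+2)}\right).
\label{rate}
\end{equation}

Now we show that {\it for $\alpha>\alpha_c$ each of the
equations~(\ref{opt}) has a real root $\Lambda\ge\Lambda_0$ in every
sufficiently high order, and the smallest such root gives $E_n\to E(\alpha)$.}
We use the limit $n,\Lambda\to\infty$ with $n/\Lambda\to t>0$. For the
oscillator this limit was introduced in ref.~\cite{BGN} and related to the
Laplace transformation in ref.~\cite{MY}. By eq.~(\ref{large}) the series
\[
\rho(t)=\sum_{j\ge1}\frac{e_j\,t^{\beta_j-1}}{\Gamma(\beta_j)}
\]
converges absolutely for all $t>0$. For $1\le j\le m$ we have
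$\Gamma(\beta_j+m-j)/(m-j)!\le C((p+2)m)^{\beta_j-1}$, and the same with
$\beta_j+1$ in place of $\beta_j$. So we may pass to the limit term by term in
eq.~(\ref{Gm}) and in its analog for $\partial_aG$. The same bound gives
$|\Lambda G_m|\le C(m/\Lambda)^{p-1}$ for bounded $m/\Lambda$, so the sum over
$m$ tends to an integral. Thus for any $\alpha>0$
\begin{gather}
\Lambda E^{(n+1)}\to e^{-\alpha t}\rho(t),\qquad
\Lambda\frac{\partial E_n}{\partial\alpha'}\to-te^{-\alpha t}\rho(t),
\label{lim}\\
E_n\to E_\infty(t)\equiv-\frac{\alpha^2}{\nu^2}
+\int_0^te^{-\alpha s}\rho(s)\,ds .
\label{Einf}
\end{gather}
For $\alpha>\alpha_c$, eq.~(\ref{prior}) implies
$|E_\infty(t)-E(\alpha)|\le Ce^{-ct}$. Therefore
\begin{equation}
\Phi(w)=\int_0^\infty e^{-wt}\rho(t)\,dt,\qquad w>\alpha_c .
\label{lap}
\end{equation}

Suppose that $\rho$ kept one sign for all large $t$. Landau's theorem
\cite{Wid} says that the abscissa of convergence of such an integral, if
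finite, is a singular point of the function it represents. But $\Phi$ is
regular on the whole real axis. So eq.~(\ref{lap}) would hold for all real $w$.
Since $\rho$ is analytic for $t>0$ and is not identically zero, $|\Phi(w)|$
would then grow at least exponentially as $w\to-\infty$. This is impossible,
because the min--max principle gives $0\le E(w)\le C(1+|w|)$ for $w<0$. Hence
$\rho$ changes sign at infinitely many points $t_1<t_2<\ldots$, with
$t_i\to\infty$.

By eq.~(\ref{lim}) and continuity in $\Lambda$, for each $i$ both
equations~(\ref{opt}) have real roots in all high orders, with
$n/\Lambda\to t_i$. The smallest root $\Lambda_n\ge\Lambda_0$ therefore exists,
and $\liminf n/\Lambda_n\ge t_i$ for every $i$. Eq.~(\ref{post}) now gives
\begin{equation}
|E_n-E(\alpha)|\le Ce^{-cn/\Lambda_n}\to0
\label{main}
\end{equation}
for both PMS and FAC. The same holds for any sequence of roots with
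$\Lambda\ge\Lambda_0$ and $n/\Lambda\to\infty$.

The choice of the root matters. Along the $i$-th family $E_n$ tends to
$E_\infty(t_i)$, and $E_\infty$ is strictly monotonic between $t_i$ and
$t_{i+1}$. So of any two consecutive families at least one has a wrong limit.
Note also that by eq.~(\ref{lim}) PMS and FAC have the same limiting equation
$\rho(t)=0$. This is a precise counterpart of their formal equivalence in
ref.~\cite{PP}.

\section{Strong coupling}

First we show that {\it for $0<\alpha<\alpha_c$ there are PMS and FAC roots
with $n/\Lambda\to\infty$ along which $E_n$ is unbounded.} If $E_\infty(t)$ were
bounded, integration by parts in eq.~(\ref{lap}) would continue $\Phi$ to
$\re w>\alpha$, contrary to the definition of $\alpha_c$. So the extreme values
$E_\infty(t_i)$ are unbounded. It remains to take a root of the $i$-th family in
a sufficiently high order for each $i$. We may also require $\Lambda\ge in^{pq}$,
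so both estimates (\ref{post}) and (\ref{prior}) fail.

Next we show that {\it $\alpha_c>0$ for $p\ge1$.} The use of the Herglotz
property to detect singularities goes back to Simon \cite{Simon}. Suppose that
$E(w)$ is analytic for $\re w>0$. By the analytic Fredholm theorem it remains
an eigenvalue of $H(w,1)$. Taking the expectation value in the normalized
eigenfunction we get
\begin{equation}
\im E=-2\im w\,\langle1/r\rangle .
\label{imE}
\end{equation}
So $-E$, as a function of $w^2$, maps the upper half-plane into itself and is
real on the positive axis. Since $\Phi(+\infty)=0$, the linear term in its
Herglotz representation \cite{Don} is $w^2/\nu^2$, and the rest has the form
\begin{equation}
\Phi(w)=\int_0^\infty\frac{d\mu(s)}{s+w^2},\qquad d\mu\ge0 .
\label{stj}
\end{equation}
The boundary values $\Phi(i\xi)$ exist for almost all $\xi>0$. The absolutely
continuous part of $\mu$ has density $-\im\Phi(i\xi)/\pi$ at $s=\xi^2$.

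The limit $E(i\xi)=\xi^2/\nu^2+\Phi(i\xi)$ is an eigenvalue of $H(i\xi,1)$, so
$\re E(i\xi)\ge\langle r^p\rangle$. By Jensen's inequality
$\langle1/r\rangle\ge\langle r^p\rangle^{-1/p}$, and eq.~(\ref{imE}) yields
$-\im\Phi(i\xi)\ge2\xi\,(\re E(i\xi))^{-1/p}$. We insert this in
eq.~(\ref{stj}) at real $w=Y$ and put $\xi=Y\tau$:
\begin{equation}
Y^{2/p-1}\Phi(Y)\ge\frac4\pi\int_0^\infty\frac{\tau^2d\tau}{1+\tau^2}
\left(\frac{\tau^2}{\nu^2}+\frac{\re\Phi(iY\tau)}{Y^2}\right)^{-1/p}.
\label{low}
\end{equation}
By eq.~(\ref{stj}), $|\arg\Phi|<\pi$. So $\re\Phi^{1/3}$ is a positive harmonic
function that is at least $|\Phi|^{1/3}/2$, and its Poisson representation gives
\[
\frac1\pi\int_{-\infty}^\infty\frac{|\Phi(iY\tau)|^{1/3}}{1+\tau^2}\,d\tau
\le2\Phi(Y)^{1/3}\to0,\qquad Y\to\infty .
\]
Thus $\Phi(iY\tau)\to0$ for almost all $\tau$ along some sequence $Y\to\infty$.
We apply Fatou's lemma to eq.~(\ref{low}) and use $\Phi(Y)\sim e_1Y^{-p}$:
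\[
e_1\lim_{Y\to\infty}Y^{2/p-1-p}\ge
\frac4\pi\,\nu^{2/p}\int_0^\infty\frac{\tau^{2-2/p}}{1+\tau^2}\,d\tau .
\]
For $p>1$ the left side is zero and the right side is positive. For $p=1$ the
right side is $2\nu^2$, whereas $e_1=\langle r\rangle=(3\nu^2-l(l+1))/2$. In
both cases we have a contradiction. In the original units the critical coupling
is $g_c=(\alpha/\alpha_c)^{p+2}$.

The obstruction arises because the linear rule~(\ref{lin}) makes $w$ sweep the
whole half-plane $\re w>\alpha$. It disappears if $w$ stays close to the real
axis until $\re w$ is large. We keep $H_\delta=H(a(\delta),\delta)$ and
$z=\Lambda(1-\delta)$, but in order $n\ge3$ we take
\begin{equation}
\begin{gathered}
a(\delta)=\alpha+z+\eta\ln(1+Lz),\\
L=\ln n,\qquad\eta=(\ln L)^{-1/2},\qquad\Lambda=Ln^{pq}.
\end{gathered}
\label{mod}
\end{equation}
This is still an expansion around the Coulomb problem, now with charge
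$\alpha'=a(0)$. The difference $\alpha'-\alpha$ is spread over all orders in
$\delta$, and $E_n$ needs only the same coefficients $e_0,\ldots,e_n$. We show
that {\it for every $p>0$ and $\alpha\ge0$, in all sufficiently high orders,}
\begin{equation}
|E_n-E(\alpha)|\le\exp\left(-\frac{n^{2/(p+2)}}{4\ln^2n}\right),
\label{all}
\end{equation}
{\it uniformly on bounded intervals of $\alpha$.} The value $\alpha=0$
corresponds to infinite coupling.

By Section 3 there are $W$ and $d>0$ such that $E$ is analytic, with
$|E|\le C(1+|w|^2)$, in
\[
\Omega=\{\re w>W\}\cup\{\re w>-d,\ |\im w|<d\}.
\]
Take the cut disc of radius $\varrho=1+1/(2L\Lambda)$. In it
$\re(1+Lz)\ge1/2$, so the logarithm is analytic and its imaginary part is less
than $\pi/2$ in modulus. There are two cases.

\noindent
1. $|z|\le\eta$. Then $\re a\ge-2\eta$, $|\im a|\le3\eta$,
$a=O(\sqrt{\ln L})$ and $\delta^{-q}=1+O(1/\Lambda)$. So the distance of
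$w=a\delta^{-q}$ from the positive axis tends to zero uniformly.

\noindent
2. $|z|\ge\eta$. Then eq.~(\ref{geom}) gives, for large $n$,
\[
\re w\ge\frac12\left[\left(\eta\ln(L\eta-1)-\frac1{2L}\right)\cos\pi q
-\frac{\pi\eta}2\right]\to\infty .
\]

In both cases $w\in\Omega$ for large $n$. So
$\cE(a(\delta),\delta)=\delta^{2q}E(w)$ is analytic in the cut disc and is
bounded there by $C\Lambda^2$. We apply eq.~(\ref{cauchy}) to this function. The
circle contributes at most $CL\Lambda^3\varrho^{-n}$ to the error. On the cut
$a$ is real and $\Lambda\le a\le C\Lambda$, so eq.~(\ref{cut}) bounds this
contribution by $C2^{-n}$. Since $\varrho^{-n}\le\exp(-n^{2q}/(3L^2))$ for large
$n$, eq.~(\ref{all}) follows.

\section{The positronium bound state}

In the nonrelativistic approximation the annihilation width of an $S$ state is
a short distance factor times $|\psi(0)|^2$. So the proposal of ref.~\cite{PP}
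requires control of this quantity as well. By scaling,
$|\psi(0)|^2=g^{3q}N(ag^{-q})$. We show that {\it eq.~(\ref{all}) also holds
for the expansion of $N(\alpha)$.}

Let $l=0$, let $w$ be large and positive, and denote $\partial/\partial k$ by a
dot. Any family of solutions of eq.~(\ref{rad}) obeys
$(u\dot u'-u'\dot u)'=2ku^2$. We integrate this for $\chi$ over $(0,s_0)$ and
for the decaying solution over $(s_0,\infty)$. At the eigenvalue the two are
proportional, and the sum gives
$2k\int_0^\infty\chi^2ds=\chi(s_0)\dot F$. Therefore
\begin{equation}
N(w)=\frac{w^3}{4\pi\int_0^\infty\chi^2ds}
=\left.\frac{w^3k}{2\pi\chi(s_0)\dot F}\right|_{k=k(w)} .
\label{N}
\end{equation}
Eq.~(\ref{F}) and Cauchy's inequality in the disc~(\ref{disc}) give
$\dot F=\dot F_0(1/\nu)+O(|w\lambda|)$. The value $\chi(s_0)$ has a nonzero
limit, because at $\lambda=0$, $k=1/\nu$ the solution $\chi$ is a multiple of
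$f$, which has no zeros. So, after increasing $W$, the function $N/w^3$ is
analytic and bounded in $D$.

At the points $w_\pm$ with $x>0$ the disc~(\ref{disc}) has a fixed radius, so
$\dot F=\partial_k\tilde F+O(e^{-2T})$. Together with eq.~(\ref{up}) this shows
that the discontinuity of $N/w^3$ is $O(\exp(-cx^{-1/p}))$. Finally, $N$ is
analytic near the real axis because the eigenvalue is simple there. Only these
properties were used to derive eq.~(\ref{all}). The proof therefore applies to
$N$, with one more power of $\Lambda$ in the prefactors and another positive
constant in place of $A$.

To conclude, the trial charge expansion sums the divergent series of a
perturbed Coulomb level for every power $p$. In its original form it needs the
right choice of root and a coupling below the critical one. In the
form~(\ref{mod}) it needs neither. We have not computed $\alpha_c$ or the
constants in the Coulomb estimates, and we have proved $\alpha_c>0$ only for
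$p\ge1$. The parameters in eq.~(\ref{mod}) were chosen for the proof and need
not be efficient in low orders. Relativistic and radiative corrections in
positronium are not of the form~(\ref{H}), and convergence in full QED is not
established here.

\begin{thebibliography}{99}

\bibitem{ps} G.S.~Adkins, R.N.~Fell and J.~Sapirstein, Phys. Rev. Lett.
{\bf 84} (2000) 5086; R.S.~Vallery, P.W.~Zitzewitz and D.W.~Gidley, Phys. Rev.
Lett. {\bf 90} (2003) 203402; O.~Jinnouchi, S.~Asai and T.~Kobayashi, Phys.
Lett. B {\bf 572} (2003) 117.

\bibitem{PP} A.A.~Penin and A.A.~Pivovarov, {\it Optimized perturbation theory
for bound states: toy model and realistic problem}, hep-ph/9506370; see also
hep-ph/9612489.

\bibitem{St} P.M.~Stevenson, Phys. Rev. D {\bf 23} (1981) 2916.

\bibitem{DJ} A.~Duncan and H.F.~Jones, Phys. Rev. D {\bf 47} (1993) 2560;
C.~Arvanitis, H.F.~Jones and C.~Parker, hep-ph/9502386.

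\bibitem{GKS} R.~Guida, K.~Konishi and H.~Suzuki, Ann. Phys. {\bf 241} (1995)
152, hep-th/9407027; Ann. Phys. {\bf 249} (1996) 109, hep-th/9505084.

\bibitem{BGN} B.~Bellet, P.~Garcia and A.~Neveu, hep-th/9507155.

\bibitem{SZ} R.~Seznec and J.~Zinn-Justin, J. Math. Phys. {\bf 20} (1979) 1398;
J.~Zinn-Justin, arXiv:1001.0675.

\bibitem{Vr} E.R.~Vrscay, Phys. Rev. A {\bf 31} (1985) 2054.

\bibitem{HOS} K.~Hiraizumi, Y.~Ohshima and H.~Suzuki, hep-th/9512197.

\bibitem{KS} M.~Klaus and B.~Simon, Ann. Phys. {\bf 130} (1980) 251.

\bibitem{Kato} T.~Kato, {\it Perturbation Theory for Linear Operators}
(Springer, 1976), Chs.~VII and VIII.

\bibitem{Olver} F.W.J.~Olver, {\it Asymptotics and Special Functions}
(Academic Press, 1974), Ch.~6.

\bibitem{Don} W.F.~Donoghue, {\it Monotone Matrix Functions and Analytic
Continuation} (Springer, 1974).

\bibitem{MY} N.~Mizutani and H.~Yamada, physics/9702013.

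\bibitem{Wid} D.V.~Widder, {\it The Laplace Transform} (Princeton University
Press, 1941), Ch.~II, \S5.

\bibitem{Simon} B.~Simon, Ann. Phys. {\bf 58} (1970) 76.

\end{thebibliography}

\end{document}
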